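\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\bs}{\mathcal{BS}}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{On the norms satisfying a weighted Blaschke--Santal\'o inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
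Let $M\subset\R^n$ be an origin-symmetric convex body and $V=\frac1p\|x\|_M^p$. Colesanti, Kolesnikov, Livshyts and Rotem asked when $\Phi=V$ maximizes
$$
\int e^{-\Phi}dx\,\Bigl(\int e^{-\frac1{p-1}\Phi^*(\nabla V)}dx\Bigr)^{p-1}
$$
among even convex functions, and gave sufficient conditions for unconditional $M$. We characterize the bodies for which this happens for some $p$, and then for all larger $p$: the cone-volume measure of $M$ must decay polynomially near hyperplanes. No smoothness or further symmetry is assumed. The rate of decay determines the critical exponent up to a factor which stays bounded away from direct sums.

In particular, the inequality holds for large $p$ for every norm with a modulus of convexity of power type. For the $\ell_q$-norm in dimension $n\ge3$ we find the exact asymptotics of the critical exponent as $q\to1$. It follows that the strong Brascamp--Lieb inequality does not imply the weighted Blaschke--Santal\'o inequality. The main tool is a quadratic stability estimate for the logarithmic Minkowski inequality.
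\end{abstract}

\section{Introduction}

By the Blaschke--Santal\'o inequality, the volume product $|K||K^\circ|$ of an origin-symmetric convex body is largest for ellipsoids. In its functional form, due to Ball \cite{Ball} (see also \cite{AKM}), ellipsoids become quadratic forms: $\int e^{-\Phi}\int e^{-\Phi^*}\le(2\pi)^n$ for even $\Phi$, where $\Phi^*$ is the Legendre transform.

Colesanti, Kolesnikov, Livshyts and Rotem \cite{CKLR} proposed to replace the quadratic form by a power of another norm. Throughout, $n\ge2$, and a \emph{body} is an origin-symmetric convex body in $\R^n$. Given a body $M$ and $p>1$, put $V=\frac1p\|x\|_M^p$ and
$$
\bs_{p,V}(\Phi)=\int e^{-\Phi}dx\,\Bigl(\int e^{-\frac1{p-1}\Phi^*(\nabla V)}dx\Bigr)^{p-1}.
$$
Since $\nabla V$ exists almost everywhere, this makes sense for every $M$.

\begin{question}[{\cite[Question 1.2]{CKLR}}]\label{question}
For which $M$ and $p$ does
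\begin{equation}\label{BS}
\bs_{p,V}(\Phi)\le\bs_{p,V}(V)=\Bigl(\int e^{-V}dx\Bigr)^p
\end{equation}
hold for all even lower semi-continuous convex $\Phi$ with $0<\int e^{-\Phi}<\infty$?
\end{question}

The main theorem of \cite{CKLR} gives (\ref{BS}) under three hypotheses: $V$ is unconditional, $V(x_1^{1/p},\dots,x_n^{1/p})$ is concave on $\R^n_+$, and $\det D^2V^*$ decreases in each $|y_i|$. This covers the $\ell_q$-ball $B_q^n$ for $p\ge q\ge2$, the range also used in the recent paper \cite{KLR}.

Inequality (\ref{BS}) is equivalent to the even $L^s$-Minkowski inequality for $M$ with the negative exponent $s=-n/(p-1)$; see Section \ref{sec-geom}. In that language, Ivaki and Milman \cite{IM} proved it for $s\ge1-(n+1)/\gamma$ when the Hessian of $\|x\|_M^2$ is pinched within a factor $\gamma$. Their range contains negative exponents only if $\gamma<n+1$. No negative exponent works for all smooth bodies \cite{KM,Mi}. The limiting case $s=0$, that is $p=\infty$, is the logarithmic Minkowski inequality conjectured in \cite{BLYZ}. It was proved for all bodies in a recent preprint of OpenAI \cite{OAI}.

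We determine which bodies admit a finite $p$. Let $\nu_M$ be the law of $\nabla\|X\|_M$, where $X$ is uniform in $M$. This is the normalized cone-volume measure of $M$, placed on $\partial M^\circ$. Let $\Theta(M)$ be the infimum of those $t>0$ for which
\begin{equation}\label{theta}
\nu_M\{y:|\ip xy|\le\varepsilon\}\le2\,(n\varepsilon)^{1/t}\qquad\text{for all }x\in\partial M,\ \varepsilon>0,
\end{equation}
with $\Theta(M)=\infty$ if there is no such $t$. We call $M$ \emph{decomposable} if it is the sum of two convex sets lying in complementary proper subspaces. In that case $\Theta(M)=\infty$.

\begin{mainthm}\label{thmA}
For every body $M$ there is $p_c(M)\in[2,\infty]$ such that (\ref{BS}) holds if and only if $p\ge p_c(M)$. One has
\begin{equation}\label{twosided}
\Theta(M)\le p_c(M)-1\le C(M)\,\Theta(M),
\end{equation}
where $C(M)$ is bounded on every compact set of indecomposable bodies. In particular, (\ref{BS}) holds for some $p$ if and only if there are $C,\alpha>0$ such that
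\begin{equation}\label{decay}
\nu_M\{y:|\ip xy|\le\varepsilon\}\le C\varepsilon^\alpha\qquad\text{for all }x\in\partial M,\ \varepsilon>0.
\end{equation}
For $p>p_c(M)$ the only maximizers of $\bs_{p,V}$ are the functions $aV+b$ with $a>0$.
\end{mainthm}

\begin{corollary}\label{cor}
Suppose that for some $c>0$ and $q\ge2$,
\begin{equation}\label{uc}
\Bigl\|\frac{x+x'}2\Bigr\|_M\le1-c\|x-x'\|_M^q\qquad\text{for all }x,x'\in M.
\end{equation}
Then (\ref{BS}) holds for all sufficiently large $p$.
\end{corollary}

The corollary applies to every $C^2$ body of positive curvature. It also applies to all finite-dimensional subspaces and quotients of $L_r$ and of the Schatten classes $S_r$, $1<r<\infty$ (see \cite{BCL}). Smoothness and strict convexity alone do not suffice, as Example \ref{flat} shows.

For $B_q^n$ with $q<2$, the paper \cite{CKLR} obtains (\ref{BS}) only for unconditional $\Phi$. The next result treats even $\Phi$.

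\begin{mainthm}\label{thmB}
The exponent $p_c(B_q^n)$ is finite for all $1<q<\infty$, and for $q\ge2$ one has $p_c(B_q^n)=1+\Theta(B_q^n)=q$. If $n\ge3$, then
$$
\lim_{q\to1^+}\frac{p_c(B_q^n)}{\log\frac1{q-1}}=\frac1{\log\xi_n},
$$
where $\xi_n\in(1,2)$ is the root of $1+\xi+\dots+\xi^{n-1}=2^{n-1}$.
\end{mainthm}

The second variation of (\ref{BS}) at $V$ is the strong Brascamp--Lieb inequality
\begin{equation}\label{sBL}
\Var_\mu f\le\Bigl(1-\frac1p\Bigr)\int\ip{(D^2V)^{-1}\nabla f}{\nabla f}\,d\mu,\qquad f\text{ even},\quad d\mu\propto e^{-V}dx.
\end{equation}
By \cite[Section 8]{CKLR}, it holds for $B_q^n$, $q\le2$, when $p\ge\frac{2(n+q-2)}{n+2(q-2)}$. For $n\ge3$ this includes every $p\ge4$. Theorem \ref{thmB} shows that, for any such $p$, (\ref{BS}) fails when $q$ is close to $1$. So the local inequality does not imply the global one.

Both theorems rest on the following estimate. For bodies $K$ and $M$, let $R(K,M)$ be the oscillation of $\log h_K$ on $\partial M^\circ$, where $h_K$ is the support function.

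\begin{mainthm}\label{thmC}
Let $M_0$ be indecomposable. There are $c>0$ and a neighborhood $\mathcal U$ of $M_0$ in the Hausdorff metric such that, for every $M\in\mathcal U$ and every body $K$,
\begin{equation}\label{stab}
\int\log h_K\,d\nu_M-\frac1n\log\frac{|K|}{|M|}\ \ge\ c\,\frac{\Var_{\nu_M}(\log h_K)}{1+R(K,M)}.
\end{equation}
\end{mainthm}

The proof starts from the method of \cite{OAI}. The moment coordinates, the test functions and the tensor computation of Section \ref{sec-var} come from there; we repeat the computation because we need its remainder. We show that a small remainder produces an almost constant matrix field, which in the limit splits the moment potential of $M_0$. This gives a spectral gap which is uniform near $M_0$. We then integrate the gap along the logarithmic interpolation from $M$ to $K$.

A limit of moment potentials, controlled by interior Monge--Amp\`ere estimates, was used earlier by Liu, Sun and Xiong \cite{LSX} to study equality in the log-Brunn--Minkowski inequality. The spectral point of view is due to Kolesnikov and Milman \cite{KM}. Related results include the local-to-global principle of \cite{Pu}, the endpoint uniqueness for smooth bodies in \cite{HL}, the continuity of the gap for polytopes in \cite{HI}, and the stability under reflection symmetries in \cite{BD}.

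Two limitations should be stated. The constant $C(M)$ comes from compactness, so Theorem \ref{thmA} does not recover the explicit exponents of \cite{CKLR,IM} for the bodies treated there. Also, we do not compute $p_c(B_q^n)$ for a fixed $q<2$. The form of (\ref{twosided}) is nevertheless natural. The lower bound is attained, by Theorem \ref{thmB}, and $C(M)$ cannot be replaced by a function of $n$, by Remark \ref{plane}.

The paper is organized as follows. Section 2 collects the facts we use. Section 3 gives the geometric form of (\ref{BS}) and the lower bound in Theorem \ref{thmA}. Sections 4 and 5 establish the spectral gap. Theorems \ref{thmC} and \ref{thmA} are proved in Section 6, and Theorem \ref{thmB} in Section 7.

\section{Preliminaries}

\subsection{Convex bodies}

Gradients of convergent convex functions converge almost everywhere, so $\nu_M$ depends weakly continuously on $M$. Since $\|x\|_M=\ip x{\nabla\|x\|_M}$ almost everywhere,
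\begin{equation}\label{wulff}
M=\{x:\ip xy\le1\text{ for all }y\in\operatorname{supp}\nu_M\}.
\end{equation}
Let $y_0\in\partial M^\circ$ and $s=2|M\cap y_0^\perp|/|y_0|$. The central section is the largest of the parallel ones, and $M$ contains a double cone over it. Hence
\begin{equation}\label{section}
s/n\le|M|\le s,\qquad |M\cap\{|\ip x{y_0}|\le\varepsilon\}|\le\varepsilon s.
\end{equation}

Averaging over $x$ shows that, for small $\varepsilon$, the left side of (\ref{theta}) is at least $c(M)\varepsilon$ for some $x\in\partial M$. Thus $\Theta(M)\ge1$. If $\Theta(M)$ is finite, the infimum defining it is attained. It is finite exactly when (\ref{decay}) holds, because $\min(1,C\varepsilon^\alpha)\le(C\varepsilon^\alpha)^\gamma\le2\varepsilon^{\alpha\gamma}$ for small $\gamma>0$. If $M$ decomposes along $E_1\oplus E_2$, then $\nu_M$ is carried by $E_1^\perp\cup E_2^\perp$, and (\ref{decay}) fails.

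\subsection{Moment measures}

The moment measure of a convex function $\varphi:\R^n\to\R$ with $\int e^{-\varphi}=1$ is the image of $e^{-\varphi}dz$ under $\nabla\varphi$. It determines $\varphi$ up to translation \cite{CEK}. If it is the uniform measure on a body $M$, then $\varphi$ is smooth, $D^2\varphi>0$, and $\nabla\varphi$ is a diffeomorphism of $\R^n$ onto $\inte M$ \cite[Theorem 1.1]{BB}.

Let $U\in C^\infty(\R^n)$ be even, with $H=D^2U\ge\varepsilon I$ for some $\varepsilon>0$. Write $\E$ for the expectation under $d\mu=Z^{-1}e^{-U}dx$, where $Z=\int e^{-U}$. For a vector field $W$ put $\delta W=\ip{\nabla U}W-\operatorname{div}W$. On matrix fields $\delta$ acts row by row. The following statements are proved in \cite[Sections 3--5]{OAI}, building on \cite{BB,Kl,Fa}.

\begin{proposition}\label{moment}
\begin{enumerate}
\item The measure $\mu$ is the moment measure of an even smooth $\varphi$ with $0<D^2\varphi\le\frac4\varepsilon I$, and $\nabla\varphi$ is a diffeomorphism of $\R^n$.
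\item Let $\tau=(D^2\varphi^*)^{-1}$ and $Au=\delta(\tau\nabla u)$. Then $\delta\tau=x$, and $\delta(\tau D^2u\,\tau)=\tau\nabla(A-1)u$ for $u\in C_c^\infty$.
\item The functions $A(A-1)u$, with $u\in C_c^\infty$ even, are dense in the space of even functions in $L^2(\mu)$ with mean zero.
\end{enumerate}
\end{proposition}

We write $\ip ab_\tau=\ip{\tau a}b$ and $|a|_\tau^2=\ip aa_\tau$. The Brascamp--Lieb inequality for $e^{-\varphi}$, applied to $F\circ\nabla\varphi$, gives
\begin{equation}\label{poincare}
\Var_\mu F\le\E|\nabla F|_\tau^2
\end{equation}
for compactly supported Lipschitz $F$.

\section{The geometric form of the inequality}\label{sec-geom}

Fix $M$, and put $\eta=n/(p-1)$ and
$$
\mathcal P_\eta(K)=\frac1n\log\frac{|K|}{|M|}+\frac1\eta\log\int h_K^{-\eta}\,d\nu_M.
$$
This quantity is invariant under dilations of $K$. For smooth $V$ the equivalence below is in \cite[Section 6]{CKLR}, and we follow that argument.

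\begin{lemma}\label{reduction}
Inequality (\ref{BS}) holds if and only if $\mathcal P_\eta(K)\le0$ for all bodies $K$. If moreover $\mathcal P_\eta$ vanishes only at dilates of $M$, then equality in (\ref{BS}) forces $\Phi=aV+b$.
\end{lemma}

\begin{proof}
Since $\nabla V=\|x\|_M^{p-1}\nabla\|x\|_M$, polar integration gives
\begin{equation}\label{polar}
|\{x:h_K(\nabla V(x))\le a\}|=a^\eta|M|\int h_K^{-\eta}d\nu_M.
\end{equation}
For $\Phi=\frac1p\|x\|_K^p$ we have $\frac1{p-1}\Phi^*(\nabla V)=\frac1ph_K(\nabla V)^{p/(p-1)}$, which is $p$-homogeneous. Hence $\bs_{p,V}(\Phi)=e^{n\mathcal P_\eta(K)}\bs_{p,V}(V)$. This proves one implication.

Conversely, suppose $\mathcal P_\eta\le0$, and normalize $\Phi(0)=0$. For $s,t>0$ let $K_t=\{\Phi\le t\}$ and $L_s=\{\Phi^*(\nabla V)\le(p-1)s\}$. On $L_s$ we have $h_{K_t}(\nabla V)\le t+(p-1)s$. By (\ref{polar}),
$$
|K_t||L_s|^{p-1}\le e^{n\mathcal P_\eta(K_t)}\Bigl|\Bigl\{V\le\frac{t+(p-1)s}p\Bigr\}\Bigr|^p.
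$$
The Pr\'ekopa--Leindler inequality for the functions $e^{-t}|K_t|$, $e^{-t}|L_t|$ and $e^{-t}|\{V\le t\}|$ on $(0,\infty)$ now gives (\ref{BS}).

In the case of equality, the first two functions agree almost everywhere with multiples of translates of the third \cite{Du}. Comparing supports, we see that the translations are trivial. Taking $s=t$, we get $\mathcal P_\eta(K_t)=0$ and $|K_t|=\lambda|\{V\le t\}|$ for almost every $t$, with $\lambda$ constant. So $K_t=\lambda^{1/n}\{V\le t\}$, and $\Phi$ is a multiple of $V$.
\end{proof}

\begin{proposition}\label{necessary}
The exponents for which (\ref{BS}) holds form a closed half-line $[p_c,\infty)$, possibly empty, and $p_c-1\ge\Theta(M)$. For $p>p_c$ the only maximizers are $aV+b$.
\end{proposition}

\begin{proof}
Suppose that (\ref{BS}) holds. Let $x_0\in\partial M$ and $0<\varepsilon<1$, and take $K=\operatorname{conv}(\{\pm x_0\}\cup\varepsilon M)$. On $\partial M^\circ$ we have $h_K(y)=\max(|\ip{x_0}y|,\varepsilon)$. Choose $y_0\in\partial M^\circ$ with $\ip{x_0}{y_0}=1$. Then $K$ contains the double cone over $\varepsilon(M\cap y_0^\perp)$ with vertices $\pm x_0$, so $|K|\ge\varepsilon^{n-1}|M|/n$ by (\ref{section}). Now $\mathcal P_\eta(K)\le0$ yields
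$$
\nu_M\{|\ip{x_0}y|\le\varepsilon\}^{p-1}\le n\varepsilon.
$$
Thus $p-1\ge\Theta(M)\ge1$.

For each $K$, the function $\eta\mapsto\mathcal P_\eta(K)$ is continuous, and it is non-decreasing by Jensen's inequality. So the admissible exponents form a closed half-line. If $p>p_c$ and $\mathcal P_\eta(K)=0$, then Jensen's inequality is an equality. After a dilation, $h_K=1$ on $\operatorname{supp}\nu_M$. Then $|K|=|M|$, and $K\subset M$ by (\ref{wulff}), so $K=M$. Lemma \ref{reduction} completes the proof.
\end{proof}

\section{A variance inequality with remainder}\label{sec-var}

\subsection{Ridge potentials}

A \emph{ridge potential} is a function
$$
U(x)=\sum_{k=1}^m\psi(t_k),\qquad t_k=\ip{y_k}x,
$$
where the vectors $y_k$ span $\R^n$, and $\psi$ is an even polynomial with $\psi(0)=0$ and $\psi''>0$. Proposition \ref{moment} applies to $U$. Write $\psi_k'=\psi'(t_k)$ and $\psi_k''=\psi''(t_k)$, and set
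$$
f_k=t_k\psi_k'\ge0,\qquad w_k=\E f_k,\qquad\pi_k=w_k/n.
$$
Since $\sum f_k=\ip x{\nabla U}$, the vector $\pi$ is a probability vector. For $a\in\R^m$ define the quadratic form
$$
\Q(a)=\sum_ka_k^2\,\E(t_k^2\psi_k''+t_k\psi_k')-\Var_\mu\Bigl(\sum_ka_kf_k\Bigr).
$$
Consider the function
\begin{equation}\label{G}
G(b)=\log\int\exp\Bigl(-\sum_k\psi(e^{-b_k}t_k)\Bigr)dx,\qquad b\in\R^m.
\end{equation}
Differentiation gives $\partial_kG(b)=w_k$ and $D^2G(b)=-\Q$, where $w$ and $\Q$ are those of the ridge potential with vectors $e^{-b_k}y_k$.

Integration by parts gives $\E[f_k\sum_lf_l]=nw_k+\E(t_k^2\psi_k''+t_k\psi_k')$. Therefore
\begin{equation}\label{dirichlet}
\Q(a)+n^2\Var_\pi(a)=\mathcal E(a):=\frac12\sum_{k,l}\E[f_kf_l]\,(a_k-a_l)^2.
\end{equation}
In particular, $\Q(a)$ does not change when a constant is added to all the $a_k$.

\subsection{The tensor estimate}

For an even $u\in C_c^\infty$ put
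$$
N=\tau D^2u,\qquad B=N\tau,\qquad W=\delta B,\qquad J=DW,
$$
so that $J^i_k=\partial_kW^i$. By Proposition \ref{moment}, $\delta W=A(A-1)u$, and $W$ is a gradient with respect to the variable $z=\nabla\varphi^*(x)$. Hence $J\tau$ is symmetric, and so is $N\tau$. For any matrix $X$ put $\|X\|=|\tau^{-1/2}X\tau^{1/2}|_{HS}$. If $X\tau$ is symmetric, then $\|X\|^2=\tr X^2$. Let $\|\nabla N\|^2=\sum_j\|\partial_{v_j}N\|^2$, where the $v_j$ are the columns of $\tau^{1/2}$. Finally, set
$$
\mathcal Y=\E\tr(HN^2\tau)=\sum_k\E\,\psi_k''\,|N^Ty_k|_\tau^2.
$$

\begin{lemma}[{cf.\ \cite[Section 6]{OAI}}]\label{tensor}
One has
$$
\mathcal R:=\E\|J\|^2-\mathcal Y\ \ge\ \E\|J-N\|^2+\tfrac12\E\|\nabla N\|^2.
$$
\end{lemma}

\begin{proof}
Repeated indices are summed. For smooth matrix fields $F$ and $E$, with $E$ compactly supported, commuting $\partial_k$ with $\delta$ and integrating by parts gives
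$$
\E\bigl[\partial_k(\delta F)^i\,E^k_i\bigr]=\E\bigl[F^{ij}H_{jk}E^k_i+\partial_kF^{ij}\,\partial_jE^k_i\bigr].
$$
We use this with $(F,E)=(B,N)$, and with $(F,E)=(\tau,N^2)$, where $\delta\tau=x$. The results are
$$
\E\tr(JN)=\mathcal Y+\E\bigl[\partial_kB^{ij}\partial_jN^k_i\bigr],\qquad
\E\tr N^2=\mathcal Y+\E\bigl[\partial_k\tau^{ij}\partial_j(N^2)^k_i\bigr].
$$
Since $\|J\|^2=\|J-N\|^2+2\tr(JN)-\tr N^2$, it suffices to prove the pointwise bound
$$
\Gamma:=2\,\partial_kB^{ij}\partial_jN^k_i-\partial_k\tau^{ij}\partial_j(N^2)^k_i\ge\tfrac12\|\nabla N\|^2.
$$

Both sides are invariant under linear changes of coordinates, so we may assume that $\tau=I$ at the given point. There, the tensors $C_{ijk}=\partial_k\tau^{ij}=-\partial_{ijk}\varphi^*$ and $T_{ijk}=\partial_{ijk}u$ are fully symmetric. Put $S_{ijk}=\partial_{ia}u\,C_{ajk}$, which is symmetric in $j,k$. For a tensor $X$ write $X'_{ijk}=X_{jik}$ and $X''_{ijk}=X_{kij}$. Then
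$$
\partial_jN^k_i=(T+S)_{ijk},\qquad\partial_kB^{ij}=(T+S+S')_{ijk}.
$$
It follows that
\begin{align*}
\partial_kB^{ij}\partial_jN^k_i&=|T|^2+3\ip TS+|S|^2+\ip S{S'},\\
\partial_k\tau^{ij}\partial_j(N^2)^k_i&=S_{ajk}(T+S)_{ajk}+S_{aij}(T+S)_{ija}=2\ip TS+|S|^2+\ip S{S'}.
\end{align*}
With $X=T+S$ we obtain $\Gamma=|X|^2+\ip X{X'}$, while $|X|^2=\|\nabla N\|^2$. As $X$ is symmetric in its last two indices,
$$
0\le|X+X'+X''|^2=3|X|^2+6\ip X{X'}.
$$
Hence $\Gamma\ge\frac12|X|^2$.
\end{proof}

\begin{proposition}\label{remainder}
For $a\in\R^m$ let $\mathcal S=\sum_k\E\,\psi_k''\,|N^Ty_k-a_ky_k|_\tau^2$. Then
$$
\Q(a)\ge\inf_u\,(\mathcal S+\mathcal R)\ge0,
$$
where the infimum is over even $u\in C_c^\infty$.
\end{proposition}

\begin{proof}
From $\delta B=W$ and $\delta\tau=x$ we get
\begin{equation}\label{stein}
\E\,\psi_k'\ip{y_k}W=\E\,\psi_k''\ip{N^Ty_k}{y_k}_\tau,\qquad w_k=\E\,\psi_k''|y_k|_\tau^2.
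\end{equation}
The second integration by parts is justified because $\tau$ is bounded and $\psi$ is a polynomial. Let $f=\sum a_kf_k$ and $g=\delta W$. Then $\E g=0$, and
$$
\E fg=\sum_ka_k\,\E(t_k\psi_k''+\psi_k')\ip{y_k}W,\qquad
\E g^2=\E\|J\|^2+\sum_k\E\,\psi_k''\ip{y_k}W^2.
$$
The last identity is the Bochner formula $\E(\delta W)^2=\E[\tr J^2+\ip{HW}W]$. Expanding the squares and using (\ref{stein}), we find
$$
\Q(a)+\E(f-\E f-g)^2=\sum_k\E\,\psi_k''\bigl(\ip{y_k}W-a_kt_k\bigr)^2+\mathcal S+\mathcal R.
$$
By Proposition \ref{moment}(3), the second term on the left can be made arbitrarily small.
\end{proof}

\section{The spectral gap near an indecomposable body}

\begin{theorem}\label{gap}
Let $M_0$ be indecomposable. There are $\varepsilon_0,c_0\in(0,1)$ with the following property. If a ridge potential satisfies
\begin{equation}\label{near}
U\le\varepsilon_0\ \text{ on }(1-\varepsilon_0)M_0,\qquad U\ge1/\varepsilon_0\ \text{ outside }(1+\varepsilon_0)M_0,
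\end{equation}
then $\Q(a)\ge c_0\Var_\pi(a)$ for all $a$.
\end{theorem}

\subsection{Convergence of the moment potentials}

\begin{lemma}\label{convergence}
Let $U_j$ be ridge potentials satisfying (\ref{near}) with $\varepsilon_j\to0$ in place of $\varepsilon_0$. Let $\varphi$ be the even convex function whose moment measure is uniform on $M_0$. Along a subsequence, $\tau_j\to(D^2\varphi^*)^{-1}$ locally uniformly in $\inte M_0$.
\end{lemma}

\begin{proof}
By convexity, $U_j(x)\ge\|x\|_{M_0}/(2\varepsilon_j)$ outside $(1+\varepsilon_j)M_0$. Also, $U_j\to0$ in $\inte M_0$, with locally uniform Lipschitz bounds. So $Z_j\to|M_0|$, and $\mu_j$ converges, with all moments, to the uniform measure on $M_0$. Below, $c$ and $C$ do not depend on $j$.

Let $\rho_j=e^{-\varphi_j}$. We have $\int\ip z{\nabla\varphi_j}\rho_j=n$, and hence $\int\varphi_j\rho_j\le\varphi_j(0)+n$. The supporting planes of $\varphi_j$ at $\pm z'$ give
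$$
\varphi_j(z)\ge\varphi_j(0)+|\ip{\nabla\varphi_j(z')}z|-\ip{\nabla\varphi_j(z')}{z'}.
$$
Integrating against $\rho_j(z')$, we get $\varphi_j(z)\ge\varphi_j(0)+c|z|-n$. Next, $\int|\nabla\rho_j|=\int|x|\,d\mu_j\le C$. By the Sobolev and Jensen inequalities,
$$
C\ge\int\rho_j^{\frac n{n-1}}\ge\exp\Bigl(-\frac{\varphi_j(0)+n}{n-1}\Bigr).
$$
Thus $\rho_j\le Ce^{-c|z|}$. The sequence $\rho_j$ is bounded in $W^{1,1}$, so a subsequence converges in $L^1$ and almost everywhere to a bounded even probability density $\rho$.

Choose $L$ with $|x|\le L$ on $2M_0$. Then
$$
\int(|\nabla\rho_j|-L\rho_j)_+=\int(|x|-L)_+\,d\mu_j\to0.
$$
So $|\nabla\rho|\le L\rho$ in the sense of distributions. Consequently $\rho$ is positive and $\log\rho$ is $L$-Lipschitz. The convex functions $\varphi_j$ therefore converge locally uniformly to $-\log\rho$, and their gradients converge almost everywhere. The moment measure of $-\log\rho$ is then uniform on $M_0$, so $-\log\rho=\varphi$.

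It follows that $\varphi_j^*\to\varphi^*$ locally uniformly in $\inte M_0$. These functions solve
$$
\det D^2\varphi_j^*=Z_j^{-1}\exp\bigl(\ip x{\nabla\varphi_j^*}-\varphi_j^*-U_j\bigr).
$$
On compact subsets of $\inte M_0$, the right side lies between positive constants independent of $j$. The limit $\varphi^*$ is strictly convex. So each point of $\inte M_0$ lies in a section of $\varphi_j^*$ that is, for large $j$, squeezed between two fixed compact neighborhoods of that point in $\inte M_0$. Caffarelli's interior $C^{1,\alpha}$ estimate (see \cite[Chapter 4]{Fi}) now applies uniformly in $j$. The right side is then locally bounded in $C^\alpha$, and Caffarelli's interior $C^{2,\alpha}$ estimate applies uniformly as well. Hence $D^2\varphi_j^*\to D^2\varphi^*>0$ locally uniformly.
\end{proof}

\subsection{Proof of Theorem \ref{gap}}

Suppose that the theorem fails. Then there are potentials $U_j$ as in Lemma \ref{convergence}, and vectors $a=a^{(j)}$, with
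$$
\sum_kw_ka_k=0,\qquad\sum_kw_ka_k^2=1,\qquad\Q(a)\to0.
$$
By Proposition \ref{remainder} we can choose $u_j$ so that $\mathcal S\to0$ and $\mathcal R\to0$. We omit the index $j$ where possible.

By (\ref{stein}) and the triangle inequality, $|\sqrt{\mathcal Y}-1|\le\sqrt{\mathcal S}$. So $\E\|J\|^2=\mathcal Y+\mathcal R\to1$. Using (\ref{stein}) again, together with $\sum w_ka_k=0$,
$$
|\E\tr J|=|\E\ip{\nabla U}W|=\Bigl|\sum_k\E\,\psi_k''\ip{N^Ty_k-a_ky_k}{y_k}_\tau\Bigr|\le\sqrt{n\mathcal S}\to0.
$$
Lemma \ref{tensor} transfers these limits from $J$ to $N$:
$$
\E\|N\|^2\to1,\qquad\E\tr N\to0,\qquad\E\|\nabla N\|^2\to0.
$$

We must rule out that $N$ concentrates near $\partial M_0$. The functions $\tr N$ and $\|N\|=(\tr N^2)^{1/2}$ are Lipschitz and compactly supported. Computing in coordinates where $\tau=I$ at a given point, we see that
$$
|\nabla\tr N|_\tau^2\le n\|\nabla N\|^2,\qquad\bigl|\nabla\|N\|\bigr|_\tau^2\le\|\nabla N\|^2.
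$$
By (\ref{poincare}), the variances of both functions tend to zero. Therefore
\begin{equation}\label{nonscalar}
\E(\tr N)^2\to0,\qquad\E(\|N\|-1)^2\to0.
\end{equation}

Pass to the subsequence of Lemma \ref{convergence}. On compact subsets of $\inte M_0$, the norms defined by $\tau_j$ are uniformly equivalent to the Euclidean ones, and the densities of $\mu_j$ are bounded below. Thus $N_j$ is bounded in $L^2_{loc}(\inte M_0)$, and its derivatives tend to zero in that space. A subsequence converges in $L^2_{loc}$ to a constant matrix $P$. By (\ref{nonscalar}), $\tr P=0$ and $\tr P^2=1$, so $P$ is not scalar. Since $\tau_j^{-1}N_j=D^2u_j$ is symmetric, $D^2\varphi^*(x)P$ is symmetric for every $x\in\inte M_0$.

So $P$ is self-adjoint for each of the scalar products $D^2\varphi^*(x)$. It is diagonalizable, and its eigenspaces are orthogonal for all these scalar products. Let $E_1$ be one eigenspace and $E_2$ the sum of the others. In coordinates adapted to $E_1\oplus E_2$, the matrix $D^2\varphi^*$ is block diagonal. Hence $D^2\varphi$ is block diagonal on all of $\R^n$ in the dual coordinates, and $\varphi(z)=\varphi'(z')+\varphi''(z'')$ for two functions $\varphi',\varphi''$ of the separate blocks of variables. Then $\inte M_0=\nabla\varphi(\R^n)$ is a product, and $M_0$ is decomposable. This is a contradiction. \qed

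\section{From the spectral gap to the Blaschke--Santal\'o inequality}

\subsection{Proof of Theorem \ref{thmC}}

Take $\varepsilon_0,c_0$ from Theorem \ref{gap}, and choose $r>0$ with $e^{3r}<1+\varepsilon_0$. Let $\mathcal U$ be an open neighborhood of $M_0$ whose members satisfy $e^{-r}M_0\subset M\subset e^rM_0$. Both sides of (\ref{stab}) are continuous in $M$, so we may assume that $M$ is a polytope. Let $\pm y_1,\dots,\pm y_m$ be the vertices of $M^\circ$. Write $R=R(K,M)$, and dilate $K$ so that $\max_{\partial M^\circ}h_K=1$. Then $a_k=\log h_K(y_k)\in[-R,0]$. Put
$$
M(b)=\{x:|\ip{y_k}x|\le e^{b_k}\text{ for all }k\},
$$
so that $M(0)=M$ and $K\subset M(a)$.

Let $G$ be the function (\ref{G}) for $\psi(t)=t^d+t^2/d$, with $d$ even. It is concave by Proposition \ref{remainder}. As $d\to\infty$, it converges pointwise to $\log|M(b)|$. This limit is differentiable at $b=0$, with partial derivatives $n\,\nu_M\{\pm y_k\}$. By concavity, the weights $\pi_k$ at $b=0$ converge to $\nu_M\{\pm y_k\}$.

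Along the path $b=ta$, denote the weights by $\pi(t)$ and the quadratic form by $\Q_t$. Set
$$
v(t)=\Var_{\pi(t)}(a),\qquad I(t)=\int_0^t\Q_s(a)\,ds,\qquad t_1=\frac r{2(r+R)}.
$$
For $0\le t\le t_1$ we have $e^{-2r}M_0\subset M(ta)\subset e^rM_0$. Hence $(1-\varepsilon_0)M_0\subset e^{-r}M(ta)$ and $e^rM(ta)\subset(1+\varepsilon_0)M_0$. So for large $d$, condition (\ref{near}) holds simultaneously for all $t\in[0,t_1]$, and
\begin{equation}\label{gapt}
\Q_t(a)\ge c_0v(t),\qquad0\le t\le t_1.
\end{equation}

We need to compare $v(t)$ with $v(0)$. Let $\tilde a_k=(a_k-\sum_l\pi_l(t)a_l)^2$. Since $\pi=\nabla G/n$, we have $v'(t)=-\frac1n\Q_t(a,\tilde a)$, where $\Q_t(\cdot,\cdot)$ is the associated bilinear form. Moreover, $|\tilde a_k-\tilde a_l|\le2R|a_k-a_l|$. The coefficients of $\mathcal E$ are non-negative, so (\ref{dirichlet}) and (\ref{gapt}) give
$$
\Q_t(\tilde a)\le\mathcal E_t(\tilde a)\le4R^2\mathcal E_t(a)\le4R^2(1+n^2/c_0)\,\Q_t(a).
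$$
By the Cauchy--Schwarz inequality for the non-negative form $\Q_t$, we get $|v'(t)|\le C_1R\,\Q_t(a)$, where $C_1$ depends only on $n$ and $c_0$. Therefore
$$
v(0)\le v(t)+C_1R\,I(t)\le\Q_t(a)/c_0+C_1R\,I(t_1),\qquad0\le t\le t_1.
$$
Integrating over $[0,t_1]$ and using $Rt_1\le r$, we obtain $t_1v(0)\le(1/c_0+C_1r)\,I(t_1)$.

The function $I$ is non-negative and non-decreasing on $[0,1]$, and $t_1\le\frac12$. Taylor's formula gives
$$
G(0)+n\sum_k\pi_k(0)a_k-G(a)=\int_0^1I(t)\,dt\ge\frac12I(t_1)\ge\frac{t_1v(0)}{2(1/c_0+C_1r)}.
$$
Now let $d\to\infty$. Since $|K|\le|M(a)|$ and $t_1\ge\frac r{2(1+R)}$, inequality (\ref{stab}) follows. \qed

\subsection{Proof of Theorem \ref{thmA}}

We may assume that $c\le1$ in Theorem \ref{thmC}.

\begin{lemma}\label{local}
If $M$ satisfies (\ref{stab}) and $\eta\,(1+R(K,M))\le c$, then $\mathcal P_\eta(K)\le0$.
\end{lemma}

\begin{proof}
Let $\zeta=\log h_K-\int\log h_K\,d\nu_M$. Then $|\eta\zeta|\le1$ on $\partial M^\circ$. Since $e^s\le1+s+s^2$ for $|s|\le1$,
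$$
\frac1\eta\log\int e^{-\eta\zeta}d\nu_M\le\eta\int\zeta^2d\nu_M\le\int\log h_K\,d\nu_M-\frac1n\log\frac{|K|}{|M|}.
$$
This is the claim.
\end{proof}

By Proposition \ref{necessary}, only the upper bound in (\ref{twosided}) remains. We may assume that $t=\Theta(M)<\infty$, so that $M$ is indecomposable. Let $\eta\le1/(2t)$, and let $K$ be a body with $\max_{\partial M^\circ}h_K=1$. Write $R=R(K,M)$.

Then $K\subset M$, and $K$ contains a point $x_0\in\partial M$. So $h_K(y)\ge|\ip{x_0}y|$. By (\ref{theta}),
$$
\int|\ip{x_0}y|^{-\frac1{2t}}d\nu_M\le\int_0^\infty\min\bigl(1,2n^{1/t}s^{-2}\bigr)ds=2\sqrt2\,n^{\frac1{2t}}.
$$
Jensen's inequality gives $(\int h_K^{-\eta}d\nu_M)^{1/\eta}\le8^tn$. On the other hand, $h_K(y_0)=e^{-R}$ for some $y_0\in\partial M^\circ$. So $|K|\le ne^{-R}|M|$ by (\ref{section}). Hence $\mathcal P_\eta(K)\le0$ whenever
$$
R\ge R_0:=nt\log8+(n+1)\log n.
$$

For $R\le R_0$, Lemma \ref{local} gives the same conclusion if $\eta\le c/(1+R_0)$. This last condition implies $\eta\le1/(2t)$. Since $t\ge1$, we conclude that
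$$
p_c(M)-1\le\frac{n(1+R_0)}c\le\frac{C_n}c\,\Theta(M),
$$
where $C_n$ depends only on $n$. By Theorem \ref{thmC} and a finite covering, one value of $c$ serves for any compact set of indecomposable bodies. \qed

\subsection{Examples}

\begin{proof}[Proof of Corollary \ref{cor}]
Fix $x_0\in\partial M$. Let $E$ be the set of points $x\in M$ of differentiability of the norm at which $|\ip{x_0}{\nabla\|x\|_M}|\le\varepsilon$. Suppose that $x,x'\in E$ lie on a line parallel to $x_0$. Put $\ell=\|x-x'\|_M$, and assume $\rho=\|x\|_M\ge\|x'\|_M$. By convexity and (\ref{uc}),
$$
\rho-\frac{\varepsilon\ell}2\le\Bigl\|\frac{x+x'}2\Bigr\|_M\le\rho-c\rho^{1-q}\ell^q\le\rho-c\ell^q.
$$
Thus $\ell\le(\varepsilon/2c)^{1/(q-1)}$. Fubini's theorem gives $|E|\le C(M)\varepsilon^{1/(q-1)}$, which is (\ref{decay}).
\end{proof}

\begin{example}\label{flat}
Let $M$ be a strictly convex $C^\infty$ body whose boundary near $e_n$ is the graph $x_n=1-e^{-1/|x'|^2}$. Let $x\in\partial M\cap e_n^\perp$. For small $\varepsilon$, the set $\{|\ip xy|\le\varepsilon\}$ has $\nu_M$-measure at least $c(\log\frac1\varepsilon)^{-(n-1)/2}$. So (\ref{BS}) fails for every $p$.
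\end{example}

\section{Powers of $\ell_q$-norms}

In this section we prove Theorem \ref{thmB}. Let $M=B_q^n$ and $\theta=q-1$. Take $X$ uniform in $M$, and put
$$
\sigma=(\operatorname{sgn}X_i)_i,\qquad Y=(\sigma_i|X_i|^\theta)_i,\qquad y=Y/\|X\|_q^\theta.
$$
Then $y$ has law $\nu_M$.

Finiteness of $p_c(B_q^n)$ follows from Corollary \ref{cor}. The probability that $|y_1|\le\varepsilon$ is at least $c(n,q)\varepsilon^{1/\theta}$ for small $\varepsilon$, so $\Theta(M)\ge q-1$. For $q\ge2$, \cite[Corollary 1.5]{CKLR} gives $p_c\le q$. Together with (\ref{twosided}), this yields $p_c=1+\Theta=q$.

From now on $0<\theta<1$, and $C$ denotes constants depending only on $n$. Given $\sigma$, the vector $(|X_i|)$ has density at most $n!$ on $[0,1]^n$. We have $1-s^\theta\le\theta\log\frac1s$ on $(0,1]$, and the function $s^{1/\theta}$ is $\frac1\theta$-Lipschitz there. Hence, for every unit vector $e$,
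\begin{equation}\label{smallball}
\E\bigl[|y-\sigma|+|Y-\sigma|\,\big|\,\sigma\bigr]\le C\theta,\qquad
\PP\bigl(|\ip Ye|\le\varepsilon\,\big|\,\sigma\bigr)\le C\varepsilon/\theta.
\end{equation}

Let $n\ge3$. Fix $\xi>1$, and choose $p$ by $p-1=\log(1/\theta)/\log\xi$. Then $\theta^{-\eta}=\xi^n$, and $\eta\to0$ as $q\to1$. We show that, for $q$ close to $1$, (\ref{BS}) fails if $\xi>\xi_n$ and holds if $\xi<\xi_n$. This gives the limit in Theorem \ref{thmB}.

\subsection{The lower bound}

Let $e=(1,\dots,1)/\sqrt n$ and $K=\{x:|\ip xe|\le\theta,\ |x-\ip xee|\le1\}$. Then $|K|\ge\theta|M|/C$. If $\sigma=\pm(1,\dots,1)$, then $\E[h_K(y)\,|\,\sigma]\le C\theta$ by (\ref{smallball}). In all cases $h_K(y)\le C$. By Jensen's inequality,
$$
e^{\eta\mathcal P_\eta(K)}\ge e^{-C\eta}\,\frac{1+2^{1-n}(\xi^n-1)}\xi.
$$
The fraction exceeds $1$ exactly when $\xi>\xi_n$. So in this case (\ref{BS}) fails for $q$ close to $1$.

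\subsection{The upper bound}

Let $1<\xi<\xi_n$. The function $k\mapsto(\xi/2)^k-2^{-k}$ on $(0,\infty)$ first increases strictly and then decreases strictly. Its value at $1$ exceeds its value at $n$, because $\xi<\xi_n$. So its values at $k=1,\dots,n-1$ all exceed its value at $n$. This means that, for some $\kappa=\kappa(n,\xi)>0$,
\begin{equation}\label{vertices}
\log\bigl(1+2^{k-n}(\xi^n-1)\bigr)-k\log\xi\le-\kappa,\qquad1\le k\le n-1.
\end{equation}

A $k$-dimensional subspace contains at most $2^k$ sign vectors, since it projects injectively onto some $k$ coordinates. There are finitely many sign vectors, so we can choose $c_1=c_1(n)\in(0,\frac12)$ such that no $k+1$ linearly independent ones lie within distance $2c_1\sqrt n$ of a $k$-dimensional subspace.

If $|\ip\sigma e|\ge2c_1$ and $\varepsilon\le c_1$, then (\ref{smallball}) and Markov's inequality give
$$
\PP(|\ip Ye|\le\varepsilon\,|\,\sigma)\le C\min(\theta,\varepsilon/\theta)\le C\sqrt\varepsilon.
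$$
In this case the conditional moment of $|\ip Ye|$ of order $-\frac14$ is at most $C$. By (\ref{smallball}), the same is true of $|\ip Ye|/\theta$ for every $\sigma$. Jensen's inequality gives, for $\eta\le\frac14$,
\begin{equation}\label{moments}
\E\bigl[|\ip Ye|^{-\eta}\,\big|\,\sigma\bigr]\le
\begin{cases}e^{C\eta}&\text{if }|\ip\sigma e|\ge2c_1,\\ e^{C\eta}\xi^n&\text{always.}\end{cases}
\end{equation}

Let $K$ be a body. After a dilation, its John ellipsoid has semi-axes $e^{-t_j/\eta}$, with $t_1\ge\dots\ge t_n=0$, along orthonormal vectors $v_1,\dots,v_n$. Then
$$
|K|\le Ce^{-\sum_jt_j/\eta}|M|,\qquad h_K(y)\ge h_K(Y)\ge e^{-t_j/\eta}|\ip Y{v_j}|,\qquad R(K,M)\le t_1/\eta+C.
$$
Let $j(\sigma)$ be the largest $j$ with $|\ip\sigma{v_j}|\ge2c_1$. It exists because $|\sigma|^2=n$. If $j(\sigma)\le k$, then $\sigma$ lies within distance $2c_1\sqrt n$ of the span of $v_1,\dots,v_k$. By the choice of $c_1$,
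$$
\PP(j(\sigma)\le k)\le2^{k-n}.
$$

Put $T=n\log\xi$ and $s_j=\min(t_j,T)$. Applying (\ref{moments}) with $e=v_{j(\sigma)}$ and with $e=v_n$, we get
$$
\eta\mathcal P_\eta(K)\le C\eta+F(s),\qquad F(s)=\log\E e^{s_{j(\sigma)}}-\frac1n\sum_js_j.
$$
The function $F$ is convex on the simplex $T\ge s_1\ge\dots\ge s_n=0$, and $F(0)=0$. The other vertices are $(T,\dots,T,0,\dots,0)$, with $1\le k\le n-1$ entries equal to $T$. At each of them $F\le-\kappa$, by (\ref{vertices}). Their barycentric weights add up to $s_1/T$. Consequently
$$
\eta\mathcal P_\eta(K)\le C\eta-\kappa\min\Bigl(1,\frac{\eta\,(R(K,M)-C)}T\Bigr).
$$
Hence there is $R_1=R_1(n,\xi)$ such that, for $q$ close to $1$, we have $\mathcal P_\eta(K)\le0$ whenever $R(K,M)\ge R_1$.

It remains to treat $R(K,M)\le R_1$. The body $B_1^n$ is indecomposable. Otherwise its facet normals, the $2^n$ sign vectors, would lie in two subspaces of dimensions $k$ and $n-k$. This would force $2^n\le2^k+2^{n-k}$, which is false for $n\ge3$. So Theorem \ref{thmC} holds for $B_q^n$ with one constant $c$ for all $q$ close to $1$. Since $\eta\to0$, Lemma \ref{local} gives $\mathcal P_\eta(K)\le0$ for these bodies too. This completes the proof of Theorem \ref{thmB}. \qed

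\begin{remark}\label{plane}
For $n=2$ the limit $B_1^2$ is decomposable, and the behavior is different. Take $K=\{|x_1+x_2|\le2,\ |x_1-x_2|\le\frac12\}$. Then $|K|=|B_1^2|\ge(1-C\theta)|B_q^2|$, and $h_K(\sigma)$ equals $2$ or $\frac12$ with equal probability. By (\ref{smallball}), for $\eta\le2$,
$$
\int h_K^{-\eta}d\nu_M\ge\cosh(\eta\log2)-C\eta\theta.
$$
So $\mathcal P_\eta(K)\le0$ forces $\eta\le C\theta$, that is, $p_c(B_q^2)\ge1/(C\theta)$. On the other hand, (\ref{smallball}) gives $\Theta(B_q^2)\le C\log(2/\theta)$. Thus the constant in (\ref{twosided}) must be unbounded near the square.
\end{remark}

\end{document}
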